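\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\des{des}
\DeclareMathOperator\asc{asc}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\SYT{SYT}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{Symmetry of ascents and descents by block reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elizalde used arrow encodings to construct involutions that explain the symmetry of the numbers of ascents and descents on standard Young tableaux of rectangular and truncated staircase shapes. We give a much shorter proof of his four main theorems, based on a single involution on words. The letters move around a circle at constant speeds, and whenever some of them meet, we reverse the maximal factors that they form.

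The same involution applies to the linear extensions of any graded poset, where it proves Stanley's symmetry of the descent polynomial without the involution principle. A small variation also complements the major index of rectangular tableaux.
\end{abstract}

\section{Introduction}\label{sec:intro}

Among the Dyck paths of semilength $n$, those with $h$ valleys are as numerous as those with $n-1-h$ valleys. This symmetry of the Narayana numbers is explained by an involution due to Kreweras~\cite{Kr} and Lalanne~\cite{La}. Since a Dyck path is the same thing as a standard Young tableau with two equal rows, one can ask what happens with more rows.

Write $\SYT(\lambda)$ for the set of standard Young tableaux of shape $\lambda$, in English notation, and $(n^k)$ for the rectangle with $k\ge1$ rows and $n\ge1$ columns. An entry $i$ of a tableau $T$ is a \emph{descent} if $i+1$ lies in a strictly lower row, and an \emph{ascent} if $i+1$ lies in a strictly higher row. Their numbers are $\des(T)$ and $\asc(T)$. The \emph{generalized Narayana number} $N(k,n,h)$ counts the tableaux in $\SYT(n^k)$ with $h$ ascents. Sulanke~\cite{Su} showed that it also counts those with $h+k-1$ descents, and that
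\begin{equation}\label{eq:symmetry}
N(k,n,h)=N(k,n,(k-1)(n-1)-h).
\end{equation}

Equation~\eqref{eq:symmetry} is an instance of Stanley's theorem that graded posets have palindromic descent polynomials~\cite{St72}, whose proof uses $P$-partitions. Stanley asked for a combinatorial proof in 1981. Gasharov~\cite{Ga} gave one for posets whose maximal chains have at most three elements, and Farley~\cite{Fa} gave one in general using the involution principle. Direct bijections for rectangles and truncated staircases were found by Elizalde~\cite{El}. He encodes a tableau by an array of sequences of arrows, characterizes these arrays by five conditions, proves a decoding algorithm correct, and then modifies the arrows. More recently, Elizalde and Striker~\cite{ES} used another encoding, by noncrossing paths, for the related problem of sending ascents to high descents.

In this paper we reprove the main theorems of~\cite{El} without an encoding of this kind. We read a tableau as a word in the usual ways, and the only operation we perform is the reversal of factors. One definition and two short lemmas cover all the cases, and no outside result is used. Our maps make several passes over the word, but the list of passes is fixed in advance by the shape and has polynomial length.

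Some ingredients have appeared before. Reordering the alphabet while rearranging maximal factors on non-adjacent rows is the method of Elizalde's paper on canon permutations~\cite[Sec.~4]{ElC}, which generalizes a result of Sulanke~\cite[Prop.~2]{Su}. Shifting by a rank function underlies Stanley's proof and Br\"and\'en's theory of sign-graded posets~\cite{Br04}. For posets labeled according to the parity of the rank, Br\"and\'en~\cite[Sec.~6]{Br08} proves the symmetry by rearranging maximal factors of constant parity; these are the factors reversed in the middle step of our construction. Counting descents as turns around a circle goes back at least to~\cite{St77}. What we add is a linear motion of the letters that is symmetric under time reversal. It selects the factors to be reversed, and it makes the composite map an involution automatically.

The results are stated in Section~\ref{sec:main}, the maps are constructed in Section~\ref{sec:bij}, and the proofs are completed in Section~\ref{sec:proofs}. Sections~\ref{sec:properties} and~\ref{sec:open} contain further properties and questions, and are not needed for the main theorems.

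\section{Main results}\label{sec:main}

The first four statements are Theorems 2.1--2.4 of~\cite{El}. We keep the names $\varphi,\psi,\beta$ used there, but we do not claim that our maps are the same. Either of the first two statements proves~\eqref{eq:symmetry} bijectively.

\begin{theorem}\label{thm:des}
The set $\SYT(n^k)$ has an explicit involution $\varphi$ satisfying
\[\des(T)+\des(\varphi(T))=(k-1)(n+1)\quad\text{for every }T.\]
\end{theorem}

\begin{theorem}\label{thm:asc}
The set $\SYT(n^k)$ has an explicit involution $\psi$ satisfying
\[\asc(T)+\asc(\psi(T))=(k-1)(n-1)\quad\text{for every }T.\]
\end{theorem}

The third one connects the two interpretations of $N(k,n,h)$.

\begin{theorem}\label{thm:swap}
The set $\SYT(n^k)$ has an explicit involution $\beta$ satisfying
\[\des(\beta(T))=\asc(T)+k-1\quad\text{and}\quad\des(T)=\asc(\beta(T))+k-1\quad\text{for every }T.\]
\end{theorem}

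The fourth one concerns the \emph{truncated staircase} $\lambda=(n,n-1,\dots,n-k+1)$, with $1\le k\le n$.

\begin{theorem}\label{thm:stair}
For this shape, $\SYT(\lambda)$ has an explicit involution $\psi$ satisfying
\[\asc(T)+\asc(\psi(T))=\frac{(2n-k)(k-1)}{2}\quad\text{for every }T.\]
\end{theorem}

We obtain Theorems~\ref{thm:asc} and~\ref{thm:stair} from a more general statement. For a word $w=w_1\cdots w_\ell$ of integers, let $\des(w)$ and $\asc(w)$ count the indices $i$ with $w_i>w_{i+1}$ and with $w_i<w_{i+1}$, respectively. Let $P$ be a poset on $\{1,\dots,p\}$ that is \emph{naturally labeled}, meaning that $a<_Pb$ implies $a<b$. Let $\cL(P)$ be the set of its linear extensions, written as permutations of $1,\dots,p$.

\begin{theorem}\label{thm:poset}
If all maximal chains of $P$ have $m$ elements, then $\cL(P)$ has an explicit involution $\psi$ satisfying
\[\des(\pi)+\des(\psi(\pi))=p-m\quad\text{for every }\pi.\]
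\end{theorem}

This gives the direct bijections for other graded shapes and posets that are asked for in~\cite[Sec.~8.3]{El}.

\section{The bijections}\label{sec:bij}

\subsection{An involution on words}\label{sec:words}

Fix an alphabet $A$ of $M$ consecutive integers and a function $\rho:A\to\mathbb{Z}$. Two letters $a<b$ are \emph{linked} if $\rho(b)=\rho(a)+1$. A set $W$ of words over $A$ is \emph{admissible} if its words all have the same first letter and all have the same last letter, and if $W$ is closed under exchanging two adjacent letters that are not linked.

For $0\le t\le1$, the \emph{position} of the letter $a$ at time $t$ is
\[z_t(a)=(1-2t)\,\frac{a}{M}+t\,\rho(a).\]
Two letters $a,b$ \emph{meet} at time $t$ if $z_t(a)-z_t(b)\in\mathbb{Z}$. For each $t$, this is an equivalence relation on $A$. One can picture the letters running on the circle $\mathbb{R}/\mathbb{Z}$, starting at the points $a/M$ and finishing at their mirror images $-a/M$.

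Let $a<b$ and $d=\rho(b)-\rho(a)$. As $t$ goes from $0$ to $1$, the difference $z_t(b)-z_t(a)$ moves linearly from a point of the open interval $(0,1)$ to a point of $(d-1,d)$. So $a$ and $b$ meet exactly $|d-1|$ times, and not at time $0$ or $1$. In particular, \emph{linked letters never meet}.

\begin{definition}\label{def:Phi}
The \emph{$t$-blocks} of a word are its maximal factors (of consecutive letters) in which all letters meet at time $t$. The map $R_t$ reverses every $t$-block in place. Let $t_1<\dots<t_u$ be the times at which two distinct letters of $A$ meet, and set
\[\Phi=R_{t_u}\circ\dots\circ R_{t_2}\circ R_{t_1}.\]
\end{definition}

\begin{lemma}\label{lem:involution}
If $W$ is admissible, then each $R_t$ and $\Phi$ are involutions of $W$.
\end{lemma}

\begin{proof}
A $t$-block contains no two linked letters, so $R_t$ maps $W$ to $W$. It does not move the boundaries between $t$-blocks, so it is an involution. Since $z_t(a)+z_{1-t}(a)=\rho(a)$ is an integer, the same letters meet at times $t$ and $1-t$. Hence $t_{u+1-j}=1-t_j$ and $R_{t_{u+1-j}}=R_{t_j}$. Thus $\Phi^{-1}=R_{t_1}\circ\dots\circ R_{t_u}=\Phi$.
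\end{proof}

\subsection{Bijections for rectangular shapes}\label{sec:rect}

Let $T\in\SYT(n^k)$, and suppose that entry $i$ lies in row $r_i$ and column $c_i$. The \emph{row word} of $T$ has $i$th letter $r_i$, and the \emph{content word} has $i$th letter $c_i-r_i$. Each of them determines $T$, because rows and diagonals are filled from left to right. The alphabets are $\{1,\dots,k\}$ and $\{1-k,\dots,n-1\}$, and in both cases we take $\rho(a)=a$.

Row words run from $1$ to $k$, and content words run from $0$ to $n-k$. If the $i$th and $(i+1)$st letters of either word differ by at least $2$, then the cells of $i$ and $i+1$ do not share an edge, so exchanging these two entries gives another standard tableau. Hence both sets of words are admissible.

\begin{definition}
The involution $\varphi$ of $\SYT(n^k)$ applies $\Phi$ to the content word, and the involution $\beta$ applies $\Phi$ to the row word.
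\end{definition}

These two maps have a concrete description. When $\rho(a)=a$, we have $z_t(a)=\tau a$, where $\tau$ runs linearly from $1/M$ to $1-1/M$. When $\tau$ is a reduced fraction with denominator $q$, two letters meet if and only if they are congruent modulo $q$. Let $S_q$ reverse each maximal factor whose letters are congruent modulo $q$. Then $\Phi$ is computed as follows:
\begin{quote}
\emph{List in increasing order the reduced fractions in $(0,1)$ with denominator less than $M$. For each one in turn, apply $S_q$, where $q$ is its denominator.}
\end{quote}
For $k=n=3$, the content alphabet has $M=5$, and the fractions are $\frac14,\frac13,\frac12,\frac23,\frac34$. Figure~\ref{fig:example} shows an example.

\begin{figure}[htb]
\[
T=\begin{array}{|c|c|c|}\hline 1&2&5\\\hline 3&6&8\\\hline 4&7&9\\\hline\end{array}
\qquad
\begin{array}{rl}
 & 0\;1\;\bar1\;\underline{\bar2\;2}\;0\;\bar1\;1\;0\\
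\xrightarrow{S_4} & 0\;1\;\underline{\bar1\;2}\;\bar2\;0\;\bar1\;1\;0\\
\xrightarrow{S_3} & 0\;1\;2\;\bar1\;\underline{\bar2\;0}\;\underline{\bar1\;1}\;0\\
\xrightarrow{S_2} & 0\;1\;\underline{2\;\bar1}\;0\;\underline{\bar2\;1}\;\bar1\;0\\
\xrightarrow{S_3} & 0\;1\;\bar1\;2\;0\;1\;\bar2\;\bar1\;0\\
\xrightarrow{S_4} & 0\;1\;\bar1\;2\;0\;1\;\bar2\;\bar1\;0
\end{array}
\qquad
\varphi(T)=\begin{array}{|c|c|c|}\hline 1&2&4\\\hline 3&5&6\\\hline 7&8&9\\\hline\end{array}
\]
\caption{Computing $\varphi$ on a content word. Here $\bar a=-a$, and the blocks about to be reversed are underlined. We have $\des(T)+\des(\varphi(T))=5+3=8$.}
\label{fig:example}
\end{figure}

\subsection{Bijections for graded posets}\label{sec:graded}

Let $P$ be as in Theorem~\ref{thm:poset}. Adjoin a least element $0$ and a greatest element $p+1$. Let $A=\{0,\dots,p+1\}$, and let $\rho$ be the rank function of the enlarged poset, so that $\rho(0)=0$ and $\rho(p+1)=m+1$. The linear extensions of this poset are the words $0\,\pi\,(p+1)$ with $\pi\in\cL(P)$. If two adjacent letters of such a word are comparable, then they form a cover relation, so they are linked. Otherwise they can be exchanged. Hence these words form an admissible set.

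\begin{definition}
The involution $\psi$ of $\cL(P)$ applies $\Phi$ to the word $0\,\pi\,(p+1)$ and then deletes the first and last letters.
\end{definition}

\section{Proofs of the main theorems}\label{sec:proofs}

All five theorems follow from one identity.

\begin{lemma}\label{lem:key}
If $W$ is admissible and $w=w_1\cdots w_\ell\in W$, then
\[\asc(\Phi(w))=\des(w)+\rho(w_\ell)-\rho(w_1).\]
\end{lemma}

\begin{proof}
For $w\in W$ and $0\le s\le1$, put
\[D_s(w)=\sum_{i=1}^{\ell-1}\bigl\lceil z_s(w_i)-z_s(w_{i+1})\bigr\rceil .\]
Since $z_0(a)=a/M$ and $z_1(a)=\rho(a)-a/M$, and letters differ by less than $M$, we have
\[D_0(w)=\des(w),\qquad D_1(w)=\asc(w)+\rho(w_1)-\rho(w_\ell).\]
So we must show that $D_0(w)=D_1(\Phi(w))$. As a function of $s$, the sum $D_s(w)$ can change only at the times $t_j$. It therefore suffices to prove, for $t=t_j$, for every $w\in W$, and for small $\eps>0$, that
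\begin{equation}\label{eq:cross}
D_{t-\eps}(w)=D_{t+\eps}(R_t(w)).
\end{equation}

Let $g(a)=\lfloor z_t(a)\rfloor$ and $y_s(a)=z_s(a)-g(a)$. The numbers $y_t(a)$ lie in $[0,1)$, and two of them are equal exactly when the letters meet at time $t$. For $s$ near $t$, we still have $|y_s(a)-y_s(b)|<1$ for all $a,b$, and so
\[D_s(w)=g(w_1)-g(w_\ell)+|E_s(w)|,\qquad\text{where } E_s(w)=\{i:y_s(w_i)>y_s(w_{i+1})\}.\]
The term $g(w_1)-g(w_\ell)$ is the same for all words in $W$. We compare $E_{t-\eps}(w)$ with $E_{t+\eps}(R_t(w))$.
\begin{itemize}
\item An index $i$ at the boundary between two $t$-blocks belongs to either set if and only if the common value of $y_t$ on the left block exceeds its common value on the right block. So it belongs to both sets or to neither.
\item For adjacent letters $ab$ inside a $t$-block, $y_s(a)-y_s(b)$ is an affine function of $s$ that vanishes at $t$. So $y_{t-\eps}(a)>y_{t-\eps}(b)$ if and only if $y_{t+\eps}(b)>y_{t+\eps}(a)$. Since $R_t$ turns $ab$ into $ba$, each block contributes equally many indices to the two sets.
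\end{itemize}
The two sets thus have the same size, which proves~\eqref{eq:cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:des}]
Let $w$ be the content word of $T$. If $i+1$ is in a lower row than $i$, then it is weakly to the left of $i$, so $w_i>w_{i+1}$. Otherwise it is strictly to the right of $i$, so $w_i<w_{i+1}$. Thus $\des(w)=\des(T)$ and $\asc(w)=kn-1-\des(T)$, and likewise for $\varphi(T)$. Lemma~\ref{lem:key} gives
\[kn-1-\des(\varphi(T))=\des(T)+n-k,\]
and $kn-1-n+k=(k-1)(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
The row word $w$ of $T$ has $\asc(w)=\des(T)$ and $\des(w)=\asc(T)$. So Lemma~\ref{lem:key} reads $\des(\beta(T))=\asc(T)+k-1$. Replacing $T$ with $\beta(T)$ gives the other identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
The word $0\,\pi\,(p+1)$ has $\des(\pi)$ descents and $p+1-\des(\pi)$ ascents. So Lemma~\ref{lem:key} reads $p+1-\des(\psi(\pi))=\des(\pi)+m+1$.
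\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:asc} and~\ref{thm:stair}]
Let $P$ be the set of cells of the shape, ordered coordinatewise, and labeled row by row from the top and from left to right in each row. Listing the cells of a tableau $T$ in the order of their entries identifies $T$ with some $\pi\in\cL(P)$, and $\asc(T)=\des(\pi)$. A maximal chain ending at the corner $(r,c)$ has $r+c-1$ elements, so Theorem~\ref{thm:poset} applies to both shapes. The rectangle has $p=kn$ and $m=k+n-1$, so $p-m=(k-1)(n-1)$. The truncated staircase has $p=k(2n-k+1)/2$ and $m=n$, so $p-m=(2n-k)(k-1)/2$.
\end{proof}

\section{Other properties of the bijections}\label{sec:properties}

\subsection{Conjugation and rotation}

Elizalde shows in~\cite[Sec.~5.1]{El} that his map $\varphi$ commutes with conjugation, and with the rotation of a rectangular tableau by $180^\circ$ (which replaces each entry $i$ with $kn+1-i$). For our map this is immediate.

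\begin{proposition}
The involution $\varphi$ commutes with conjugation and with rotation.
\end{proposition}

\begin{proof}
Conjugation negates the content word and preserves $M=k+n-1$. Rotation reverses the content word and replaces each letter $a$ with $n-k-a$. Both operations commute with every $S_q$.
\end{proof}

\subsection{The major index}

Let $\maj(T)$ be the sum of the descents of $T$. The next result solves~\cite[Problem~8.2]{El}.

\begin{theorem}\label{thm:maj}
The set $\SYT(n^k)$ has an explicit involution $T\mapsto T^*$ satisfying
\[\des(T)+\des(T^*)=(k-1)(n+1)\quad\text{and}\quad\maj(T)+\maj(T^*)=\frac{kn(k-1)(n+1)}{2}.\]
\end{theorem}

\begin{proof}
Put $\ell=M=kn$. Label the cells $1,\dots,\ell$ row by row from the bottom, and from left to right in each row. If the cell $(r,c)$ has label $a$, let $\rho(a)=c-r$. Encode $T$ by the word $w$ that lists the cells in the order of their entries. Then $w$ and $T$ have the same descents, $\rho(w_1)=0$, and $\rho(w_\ell)=n-k$. Cells sharing an edge are linked, so these words form an admissible set $W$.

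The letter $a$ has velocity $v(a)=\rho(a)-2a/M$. Distinct letters that meet have distinct velocities, because they do not meet at time $0$. In Definition~\ref{def:Phi}, replace $R_t$ with the map $C_t$ that exchanges, within each $t$-block and for all $j$, the $j$th slowest letter with the $j$th fastest. The proof of Lemma~\ref{lem:involution} applies unchanged, so the composition $w\mapsto w^*$ is an involution of $W$.

Now use the notation from the proof of Lemma~\ref{lem:key}. Inside a $t$-block we have $y_s(a)-y_s(b)=(s-t)(v(a)-v(b))$, and $C_t$ reverses all comparisons of velocities. Hence $E_{t-\eps}(w)=E_{t+\eps}(C_t(w))$ as sets. In particular $D_0(w)=D_1(w^*)$, and the identity for $\des$ follows as in the proof of Theorem~\ref{thm:des}.

For the major index, put $J_s(w)=\sum_{i=1}^{\ell-1}i\,\lceil z_s(w_i)-z_s(w_{i+1})\rceil$. For $s$ near $t$, summation by parts gives
\[J_s(w)=\sum_{a\in A}g(a)-\ell\,g(w_\ell)+\sum_{i\in E_s(w)}i .\]
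Therefore $J_{t-\eps}(w)=J_{t+\eps}(C_t(w))$, and so $J_0(w)=J_1(w^*)$. This says that
\[\maj(T)=\sum_{a\in A}\rho(a)-\ell(n-k)+\binom{\ell}{2}-\maj(T^*).\]
Since $\sum_a\rho(a)=\ell(n-k)/2$, the two major indices add up to $\ell(\ell-1-n+k)/2$, as claimed.
\end{proof}

\section{Further directions}\label{sec:open}

The involutions $\varphi$ and $\psi$ of~\cite{El} specialize to the Lalanne--Kreweras involution when $k=2$, and their factors behave well with respect to statistics that record the rows of consecutive entries. We have not determined whether our maps share these properties. Our method also leaves open~\cite[Problem~8.1]{El}, which asks for a bijection complementing the major index on an arbitrary shape. The proof of Theorem~\ref{thm:maj} uses that the largest entry is always in the same cell, and this holds only for rectangles.

\end{document}
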